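\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tor}{tor}
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\ulim}[1]{#1\text{-}\lim}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prob}[defin]{Problem}

\title[Algebraic obstructions for countably compact groups]{Algebraic obstructions to convergent sequences and to countably compact group topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a nilpotent group of class two and cardinality $\cc$ that admits a countably compact group topology, although no countably compact group topology on it has a non-trivial convergent sequence. This answers Question 24 of Dikranjan and Shakhmatov in the negative. We also show that the classification of the countably compact Abelian groups of size at most $2^\cc$, previously obtained by forcing, is independent of ZFC. Finally, we give a model in which $2^\cc$ is arbitrarily large and $|G|^\omega=|G|$ for every infinite countably compact group $G$.
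\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

All group topologies in this article are Hausdorff. We are concerned with two questions.

\smallskip
1) Which Abelian groups admit a countably compact group topology?

2) If an infinite group admits a countably compact group topology, does it admit one with a non-trivial convergent sequence?
\smallskip

For Question 1, it is known in ZFC that every non-torsion countably compact Abelian group $G$ satisfies
\begin{equation}\tag{$\star$}
r(G)\geq\cc,\text{ and $dG[n]$ is finite or of size at least $\cc$ whenever $d\mid n$.}
\end{equation}
Dikranjan and Tkachenko \cite{DT} proved under Martin's Axiom that $(\star)$ is sufficient for groups of size $\cc$. Dikranjan and Shakhmatov \cite{DS05} forced a model of CH, with $2^\cc$ arbitrarily large, in which $(\star)$ is sufficient for all groups of size at most $2^\cc$. The problem of classifying these groups in ZFC is raised in \cite[Section 1.1]{BRT}.

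Extra axioms have since been removed from several results in the area. Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} constructed in ZFC a countably compact Boolean group without non-trivial convergent sequences. Rodrigues, Szeptycki and Tomita \cite{RST} obtained such a group whose countable power is countably compact. Trianon Fraga and Rodrigues \cite{TR} proved in ZFC that every torsion-free Abelian group of size $\cc$ admits a countably compact group topology without non-trivial convergent sequences. The pseudocompact analogue of Question 1 now has a complete answer in ZFC \cite{DDS}.

Question 2 is Question 24 of Dikranjan and Shakhmatov \cite{DS07}. The partial answers obtained so far are positive. Galindo, Garcia-Ferreira and Tomita \cite{GGT} settled the case of torsion Abelian groups in ZFC. Non-torsion Abelian groups of size $\cc$ were treated under $\mathfrak p=\cc$ in \cite{BBCRT} and with selective ultrafilters in \cite{BBRT}. Bellini, Rodrigues and Tomita \cite{BRT} reached size $2^\cc$ in a forcing extension.

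\subsection{The results}

We first show that the answer to Question 2 is negative.

\begin{teo}\label{A}
(ZFC) For every prime $p$ there is a nilpotent $p$-group $\Gamma$ of class two and cardinality $\cc$, of exponent $p$ if $p$ is odd and $4$ if $p=2$, such that:
\begin{enumerate}
\item $\Gamma$ admits a group topology whose finite powers are countably compact;
\item in every countably compact group topology on $\Gamma$, every convergent sequence is eventually constant.
\end{enumerate}
\end{teo}

By \cite{GGT}, class two is the least possible for a torsion example. The restriction of Question 2 to Abelian groups is not decided here.

Next we show that the forcing cannot be removed from the classifications in \cite{DS05} and \cite{BRT}.

\begin{teo}\label{B}
Suppose that there is a P-point with a base of size $\nu$, where $2^\nu=\cc$. Then the group
\[
\mathbb Z^{(\cc)}\oplus\bigoplus_{q\text{ prime}}\mathbb Z_q^{(\cc^+)},
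\]
which satisfies $(\star)$, admits no countably compact group topology. Hence it is independent of ZFC whether $(\star)$ characterizes the non-torsion Abelian groups of size at most $2^\cc$ that admit such a topology.
\end{teo}

The classification can fail even for free groups and for divisible groups.

\begin{teo}\label{C}
It is consistent that $\cc=\omega_2$, that $2^\cc$ is arbitrarily large, and that:
\begin{enumerate}
\item $|G|^\omega=|G|$ for every infinite countably compact group $G$;
\item for every non-torsion countably compact Abelian group $G$ there is $m\geq1$ with $|mG|\leq r(G)^+$.
\end{enumerate}
\end{teo}

Van Douwen \cite{vD} proved the equality in (1) under GCH and asked whether it always holds. Tomita \cite{T03} forced a counterexample, and in the model of \cite{DS05} every cardinal in $[\cc,2^\cc]$ is the size of a countably compact group. Theorem \ref{C} shows that a large value of $2^\cc$ does not by itself produce counterexamples.

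\subsection{Basic results, notation and terminology}

A point is an \emph{accumulation point} of a sequence if each of its neighborhoods contains infinitely many terms, counted with repetitions. A space is countably compact if and only if every sequence has an accumulation point. This property passes to closed subspaces and to continuous images. A countably compact subspace of a Hausdorff space contains the limit of each convergent sequence of its points.

For a free ultrafilter $\U$ on $\omega$, we write $x=\ulim{\U}x_m$ if $\{m:x_m\in O\}\in\U$ for every neighborhood $O$ of $x$. In this case $x$ is an accumulation point of the sequence. Such limits always exist in compact spaces, and they commute with products and continuous maps.

For an Abelian group $G$ we denote by $r(G)$ its free rank, by $\tor(G)$ its torsion part and by $G_q$ its $q$-primary component, and we let $G[n]=\{x:nx=0\}$. The cyclic group of order $q$ is $\mathbb Z_q$, and $G^{(\kappa)}$ is the direct sum of $\kappa$ copies of $G$.

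The following facts hold even for pseudocompact groups; see \cite{CR,vD,DS98}.

\begin{prop}\label{basic}
Let $G$ be an infinite countably compact group.
\begin{enumerate}
\item $G$ is a dense subgroup of a compact group. In particular, the continuous homomorphisms from $G$ into the unitary groups separate points.
\item $|G|\geq\cc$.
\item If $G$ is Abelian, then either $mG=\{0\}$ for some $m\geq 1$, or $r(G)\geq\cc$.\qed
\end{enumerate}
\end{prop}

\section{The groups for the construction}

Until the end of Section 5 we fix a prime $p$. Vector spaces are over the discrete field $\F$ with $p$ elements, and a \emph{functional} is a linear map into $\F$. Let $V$ and $Y$ be the vector spaces with bases
\[
\{v_{\xi,j}:\xi<\cc,\ j<\omega\}\quad\text{and}\quad\{y_{\xi,j}:\xi<\cc,\ j<\omega\},
\]
respectively, and let
\[
C=(V\otimes V)\oplus Y.
\]
The group $C$ will be the center of $\Gamma$.

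\subsection{Structure of the article}

In Sections 3 and 4 we give $V$ and $C$ countably compact group topologies such that $\otimes:V\times V\to C$ is continuous and $C$ has no non-trivial convergent sequences. The general scheme is the one used in \cite{BBCRT,HMRS}: reduce sequences to a normal form, assign new basis vectors as their accumulation points, and construct homomorphisms that respect countably many of these assignments. The ultrafilters are those of \cite{HMRS}, with different numerical parameters. The additional difficulty is that our homomorphisms must factor as products on $V\otimes V$.

In Section 5 we define $\Gamma$ as a generalized Heisenberg group; such groups were used to constrain group topologies in \cite{Me}. We arrange that the kernels of $\cc$ chosen functionals on $C$ are images of centralizers under commutator maps. These kernels are then countably compact in \emph{every} countably compact group topology on $\Gamma$, and this prevents convergence.

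Sections 6 and 7 prove Theorems \ref{B} and \ref{C}. They do not depend on Sections 2--5.

\subsection{More notation}

For $S\subseteq\cc$, let $V_S$ and $Y_S$ be spanned by the basis vectors with first index in $S$, and let $C_S=(V_S\otimes V_S)\oplus Y_S$. This applies in particular when $S$ is an ordinal. Each $z\in C$ is written as $z=z^0+z^1$, with $z^0\in V\otimes V$ and $z^1\in Y$.

For $w=\sum_i u_i\otimes u_i'\in V\otimes V$ and functionals $\alpha,\beta$ on $V$, put
\[
\alpha w=\sum_i\alpha(u_i)u_i',\qquad w\beta=\sum_i\beta(u_i')u_i.
\]
Thus $\beta(\alpha w)=\alpha(w\beta)$. The rank $\rk w$ is the rank of the linear map $\beta\mapsto w\beta$. It is also the least number of simple tensors whose sum is $w$. Finally, we define a linear map
\[
\bar\alpha:C\to V\oplus Y,\qquad \bar\alpha(z)=\alpha z^0+z^1.
\]

\section{Systems of sequences}

\subsection{The systems}

\begin{defin}\label{system}
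A \emph{system} consists of integers $r,k,s\geq0$ and sequences
\[
h_j:\omega\to V\ (j<r),\qquad g_i:\omega\to C\ (i<k),\qquad w_l:\omega\to V\otimes V\ (l<s)
\]
with the following two properties. First, the family $(g_i(m)^1:i<k,\ m<\omega)$ is linearly independent. Second, there are finite-dimensional subspaces $\{0\}=L_0\subseteq L_1\subseteq\cdots$ of $V$ and functionals $\varphi_{m,l}$ on $V$, for $m<\omega$ and $l<s$, such that for every $m$:
\begin{enumerate}[label=\alph*)]
\item $h_j(m)\in L_{m+1}$ and $w_l(m)\in L_{m+1}\otimes L_{m+1}$ for all $j$ and $l$;
\item each $\varphi_{m,l}$ vanishes on $L_m$ and on all the vectors $h_j(m)$;
\item the $r+s^2$ vectors $h_j(m)$ and $a_{l,l'}(m):=w_{l'}(m)\varphi_{m,l}$ are linearly independent modulo $L_m$.
\end{enumerate}
\end{defin}

For each system we fix one choice of the $L_m$ and the $\varphi_{m,l}$.

\begin{lem}\label{indep}
For every system the following hold.
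\begin{enumerate}
\item The family of all $h_j(m)$ and $a_{l,l'}(m)$, for $m<\omega$, is linearly independent.
\item Let $\alpha$ be a functional on $V$ and let $U\subseteq\omega$. Suppose that $\alpha(a_{l,l'}(m))=\delta_{l,l'}$ for all $m\in U$ and $l,l'<s$. Then the family of all $h_j(m)$, $\bar\alpha(g_i(m))$ and $\bar\alpha(w_l(m))$, for $m\in U$, is linearly independent in $V\oplus Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $a_{l,l'}(m)\in L_{m+1}$, (1) follows from a) and c).

For (2), suppose that a non-trivial linear combination vanishes. Projecting to $Y$ shows that all the $\bar\alpha(g_i(m))$ have coefficient $0$. Let $m$ be the largest index that occurs with a non-zero coefficient. By a), the terms with smaller index lie in $L_m$. So we have a non-trivial combination
\[
\sum_{j<r}\lambda_jh_j(m)+\sum_{l'<s}\mu_{l'}\,\alpha w_{l'}(m)\in L_m.
\]
Now $\varphi_{m,l}(\alpha w_{l'}(m))=\alpha(a_{l,l'}(m))=\delta_{l,l'}$. Applying $\varphi_{m,l}$ and using b), we get $\mu_l=0$ for each $l$. Then c) gives $\lambda_j=0$ for each $j$, a contradiction.
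\end{proof}

\subsection{Associating sequences to a system}

\begin{defin}
A sequence in $V$ is \emph{associated} to a system if it has the form
\begin{equation}\label{formV}
b+\sum_j\lambda_jh_j(m).
\end{equation}
A sequence in $C$ is \emph{associated} to it if it has the form
\begin{equation}\label{formC}
\begin{split}
z&+\sum_j\big(h_j(m)\otimes b_j+b_j'\otimes h_j(m)\big)+\sum_{j,j'}\mu_{j,j'}\,h_j(m)\otimes h_{j'}(m)\\
&+\sum_i\nu_ig_i(m)+\sum_l\rho_lw_l(m).
\end{split}
\end{equation}
Here the vectors $b,b_j,b_j'\in V$ and $z\in C$, and the scalars, do not depend on $m$.
\end{defin}

\begin{teo}\label{normal}
Given finitely many sequences in $V$ and in $C$, there are a system $\sigma$ and a strictly increasing $e:\omega\to\omega$ such that $f\circ e$ is associated to $\sigma$ for each given sequence $f$.
\end{teo}

\begin{proof}
Fix a free ultrafilter on $\omega$. In this proof, ``almost all'' refers to it.

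Let $P$ be the span of the given sequences in $C$. Let $P_1$ be the subspace of those $f\in P$ for which $f(m)^1$ has the same value for almost all $m$. Let $P_2$ be the subspace of those $f\in P_1$ for which there is $N$ with $\rk f(m)^0\leq N$ for almost all $m$. Choose a basis $(\tilde g_i)_{i<k}$ of a complement of $P_1$ in $P$ and a basis $(f_l)_{l<s}$ of a complement of $P_2$ in $P_1$. Put $\tilde w_l(m)=f_l(m)^0$.

Each of the finitely many members of $P_2$ equals, for almost all $m$, a constant plus a finite sum of terms $f'(m)\otimes f''(m)$, where $f',f''\in V^\omega$. Let $Q$ be the span of all these $f',f''$ and of the given sequences in $V$. Let $(\tilde h_j)_{j<r}$ be a basis of a complement in $Q$ of the subspace of sequences that are constant for almost all $m$. There is then a set $U$ in the ultrafilter on which every given sequence has the form \eqref{formV} or \eqref{formC} with respect to the $\tilde h_j,\tilde g_i,\tilde w_l$.

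Finite-dimensional spaces over $\F$ are finite. Hence, given finite-dimensional $L\subseteq V$ and $L'\subseteq Y$ and an integer $N$, the following hold for almost all $m$:
\begin{enumerate}[label=\roman*)]
\item the $\tilde h_j(m)$ are linearly independent modulo $L$;
\item the $\tilde g_i(m)^1$ are linearly independent modulo $L'$;
\item every non-trivial linear combination of the $\tilde w_l(m)$ has rank greater than $N$.
\end{enumerate}

We define $e(n)$, the $\varphi_{n,l}$ and $L_{n+1}$ by recursion on $n$. Let $D=\dim L_n+r$. Choose $m=e(n)\in U$ above the previous values of $e$ so that i)--iii) hold with $L=L_n$, with $L'$ spanned by the $\tilde g_i(e(n'))^1$ for $n'<n$, and with $N=2D+s^2+s$. Let $L^+$ be spanned by $L_n$ and the $\tilde h_j(m)$. Let $\Phi$ be the space of functionals vanishing on $L^+$. It has codimension $D$ in the dual of $V$.

We choose $\varphi_{n,0},\dots,\varphi_{n,s-1}\in\Phi$ successively. At step $l$, let $M$ be spanned by $L^+$ and the vectors $\tilde w_{l'}(m)\varphi_{n,l''}$ with $l'<s$ and $l''<l$. Then $\dim M\leq D+s^2$. If $w$ is a non-trivial combination of the $\tilde w_{l'}(m)$, then the map
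\[
\Phi\to V/M,\qquad \varphi\mapsto w\varphi+M,
\]
has finite rank, which is at least $\rk w-D-\dim M>s$. Its kernel therefore has finite index greater than $p^s$. There are fewer than $p^s$ such kernels, so they do not cover $\Phi$, as one sees by counting in the quotient by their intersection. Choose $\varphi_{n,l}$ outside all of them. Then the $s$ vectors $\tilde w_{l'}(m)\varphi_{n,l}$ are linearly independent modulo $M$.

Finally, choose a finite-dimensional $L_{n+1}\supseteq L^+$ such that $L_{n+1}\otimes L_{n+1}$ contains every $\tilde w_l(m)$. The sequences $\tilde h_j\circ e$, $\tilde g_i\circ e$ and $\tilde w_l\circ e$ form the required system.
\end{proof}

\section{The homomorphisms and the topology}

\subsection{Countable homomorphisms}

Partition $\omega$ into consecutive intervals $I_n$, $n<\omega$, with
\[
|I_n|=(n+1)(d_n+1),\qquad\text{where}\quad d_n=n\Big(n+2+\sum_{m<n}|I_m|\Big).
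\]
Fix an almost disjoint family $(A_t:t<\cc)$ of infinite subsets of $\omega$. For $t<\cc$, consider the sets $U\subseteq\omega$ for which there is an integer $K$ such that $|I_n\setminus U|\leq Kd_n$ for all but finitely many $n\in A_t$. They form a proper filter containing the cofinite sets. Let $\U_t$ be an ultrafilter extending it.

The next lemma is a version for finite tuples of the main combinatorial step of \cite{HMRS}.

\begin{lem}\label{countable}
Let $W$ be a vector space and let $S\subseteq\cc$ be countable. For each $t\in S$, let $U_t\in\U_t$, let $n_t<\omega$, and let $(f_{t,i}(m):i<n_t,\ m\in U_t)$ be a linearly independent family in $W$. Let $x_{t,i}\in W$ and $\lambda_{t,i}\in\F$ for $t\in S$ and $i<n_t$. Then every functional on a finite-dimensional subspace $W_*$ of $W$ extends to a functional $\varphi$ on $W$ such that
\[
\ulim{\U_t}\varphi(f_{t,i}(m))=\varphi(x_{t,i})+\lambda_{t,i}\qquad(t\in S,\ i<n_t).
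\]
\end{lem}

\begin{proof}
Choose pairwise disjoint cofinite subsets $A_t'\subseteq A_t$, for $t\in S$, such that $\min A_t'\geq\max\{n_t,\dim W_*\}$. We go through the elements of $\bigcup_tA'_t$ in increasing order and extend the functional at each stage. Stage $m$ will increase the dimension of the domain by at most $m(1+|I_m|)$.

At stage $n\in A_t'$, first extend the functional arbitrarily to the vectors $x_{t,i}$, $i<n_t$. The resulting domain $W'$ satisfies
\[
\dim W'\leq n+\sum_{m<n}m(1+|I_m|)+n\leq d_n.
\]
Let $Z$ be the space with basis $(f_{t,i}(m):i<n_t,\ m\in I_n\cap U_t)$. Since $\dim(Z\cap W')\leq d_n$, there is a set of at most $d_n$ coordinates of this basis such that no non-zero vector of $Z\cap W'$ vanishes on all of them. Let $E_n\subseteq I_n$ be the set of indices $m$ that occur in these coordinates. Then $|E_n|\leq d_n$, and the vectors $f_{t,i}(m)$ with $m\in(I_n\cap U_t)\setminus E_n$ are linearly independent modulo $W'$. Give each of them the value $\varphi(x_{t,i})+\lambda_{t,i}$.

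After all the stages, extend $\varphi$ to $W$. The conclusion follows because the set $U_t\cap\bigcup_{n\in A_t'}(I_n\setminus E_n)$ belongs to $\U_t$.
\end{proof}

\subsection{Assigning the accumulation points}

A system \emph{lives in} $S\subseteq\cc$ if the $h_j$ take values in $V_S$ and the $g_i$ and $w_l$ take values in $C_S$. Every system lives in a countable set, and hence in every sufficiently large ordinal $t<\cc$.

There are $\cc$ systems. Partition $\cc$ into sets of size $\cc$: one set $R$, and one set $P_\sigma$ for each system $\sigma$. Let $T$ be the set of all $t$ such that, for some $\sigma$, we have $t\in P_\sigma$ and $\sigma$ lives in $t$. For such $t$ we write $\sigma_t=\sigma$, and we mark the sequences of $\sigma_t$ with a superscript $t$. Thus $R\cap T=\emptyset$, and every system equals $\sigma_t$ for unboundedly many $t\in T$.

\begin{defin}\label{good}
A \emph{triple} $(\alpha,\beta,\psi)$ consists of functionals $\alpha,\beta$ on $V$ and $\psi$ on $C$ such that $\psi(u\otimes v)=\alpha(u)\beta(v)$ for all $u,v\in V$. It is \emph{good at} $t\in T$ if, for all indices $j,i,l$ of $\sigma_t$,
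\begin{align*}
\alpha(v_{t,j})&=\ulim{\U_t}\alpha(h^t_j(m)), &\beta(v_{t,j})&=\ulim{\U_t}\beta(h^t_j(m)),\\
\psi(y_{t,2i})&=\ulim{\U_t}\psi(g^t_i(m)), &\psi(y_{t,2l+1})&=\ulim{\U_t}\psi(w^t_l(m)).
\end{align*}
It is \emph{good} if it is good at every $t\in T$.
\end{defin}

Call $S\subseteq\cc$ \emph{closed} if $\sigma_t$ lives in $S$ for every $t\in S\cap T$. Every countable subset of $\cc$ is contained in a countable closed set.

\begin{lem}\label{extend}
If $S$ is closed and a triple is good at every $t\in S\cap T$, then some good triple agrees with it on $V_S$ and $C_S$. In particular, any two functionals on $V_R$ are the restrictions of $\alpha$ and $\beta$ for some good triple $(\alpha,\beta,\psi)$.
\end{lem}

\begin{proof}
Keep the given values on the basis vectors with first index in $S$. Define $\alpha(v_{\xi,j})$ and $\beta(v_{\xi,j})$ for $\xi\notin S$ by recursion on $\xi$. Use the equations of Definition \ref{good} when they apply, and the value $0$ otherwise. This is possible because $\sigma_\xi$ lives in $\xi$.

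Now $\psi$ is determined on $V\otimes V$, and we define $\psi(y_{\xi,j})$ for $\xi\notin S$ by the same kind of recursion. The equations for $t\in S\cap T$ involve only vectors of $V_S$ and $C_S$, so they remain true.

The last assertion follows because $R$ is closed and disjoint from $T$.
\end{proof}

\begin{prop}\label{separate}
For every non-zero $z\in C$ there is a good triple $(\alpha,\beta,\psi)$ with $\psi(z)\neq0$.
\end{prop}

\begin{proof}
Fix a countable closed $S$ with $z\in C_S$. We apply Lemma \ref{countable} twice, both times with index set $S\cap T$.

Choose a finite-dimensional $W_*\subseteq V$ with $z^0\in W_*\otimes V$, and a functional $\alpha_*$ on $W_*$ such that $\alpha_*z^0\neq0$ if $z^0\neq0$. By Lemmas \ref{indep}(1) and \ref{countable}, $\alpha_*$ extends to a functional $\alpha$ on $V$ such that, for all $t\in S\cap T$,
\[
\ulim{\U_t}\alpha(h^t_j(m))=\alpha(v_{t,j}),\qquad \ulim{\U_t}\alpha(a^t_{l,l'}(m))=\delta_{l,l'}.
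\]
Then $\bar\alpha(z)\neq0$, and the set
\[
U_t=\{m:\alpha(a^t_{l,l'}(m))=\delta_{l,l'}\text{ for all }l,l'\}
\]
belongs to $\U_t$.

By Lemma \ref{indep}(2), we may now apply Lemma \ref{countable} in $V\oplus Y$ to the vectors $h^t_j(m)$, $\bar\alpha(g^t_i(m))$ and $\bar\alpha(w^t_l(m))$ with $m\in U_t$. We obtain a functional $\varphi$ with $\varphi(\bar\alpha(z))=1$ such that the $\U_t$-limits of $\varphi$ along these sequences are $\varphi(v_{t,j})$, $\varphi(y_{t,2i})$ and $\varphi(y_{t,2l+1})$, respectively.

Put $\beta=\varphi|_V$ and $\psi=\varphi\circ\bar\alpha$. Then $\psi(u\otimes v)=\alpha(u)\beta(v)$, $\psi|_Y=\varphi|_Y$ and $\psi(z)=1$. So $(\alpha,\beta,\psi)$ is a triple that is good at every $t\in S\cap T$, and Lemma \ref{extend} finishes the proof.
\end{proof}

\subsection{The topology}

Give $V$ and $C$ the weakest topologies that make the functionals in all good triples continuous.

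\begin{teo}\label{pair}
With these topologies:
\begin{enumerate}
\item $V$ and $C$ are Hausdorff topological groups, and $\otimes:V\times V\to C$ is continuous;
\item $V^n\times C^n$ is countably compact for every $n<\omega$;
\item for every sequence $(z_m)$ of non-zero elements of $C$ there is a continuous functional $\chi$ on $C$ such that $\chi(z_m)\neq0$ for infinitely many $m$.
\end{enumerate}
\end{teo}

\begin{proof}
By Proposition \ref{separate}, $C$ is Hausdorff. Applying the same proposition to $v\otimes v$ shows that $V$ is Hausdorff. The identity $\psi(u\otimes v)=\alpha(u)\beta(v)$ gives the continuity of $\otimes$.

Consider finitely many sequences in $V$ and $C$. By Theorem \ref{normal}, after passing to a common subsequence they are associated to one system $\sigma$. Choose $t\in T$ with $\sigma_t=\sigma$ so large that all the constant vectors in their expressions \eqref{formV} and \eqref{formC} lie in $V_t$ or $C_t$. By the definition of the topologies, the $\U_t$-limits of $h_j$, $g_i$ and $w_l$ are $v_{t,j}$, $y_{t,2i}$ and $y_{t,2l+1}$. By continuity, each of our sequences has a $\U_t$-limit, obtained by substituting these vectors into its expression. This proves (2).

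For a sequence of the form \eqref{formC}, the limit is
\[
z+\sum_j\big(v_{t,j}\otimes b_j+b_j'\otimes v_{t,j}\big)+\sum_{j,j'}\mu_{j,j'}v_{t,j}\otimes v_{t,j'}+\sum_i\nu_iy_{t,2i}+\sum_l\rho_ly_{t,2l+1}.
\]
The $v_{t,j}$ are linearly independent modulo $V_t$, and the $y_{t,j}$ are linearly independent modulo $Y_t$. So this vector is $0$ only if $z$, all the $b_j$ and $b_j'$, and all the scalars are $0$, in which case the sequence is identically $0$. Hence every sequence of non-zero elements of $C$ has a non-zero accumulation point. A continuous functional that does not vanish at that point satisfies (3).
\end{proof}

\section{The answer to Question 24}

\subsection{A closed linear relation}

There are $\cc$ sequences in $C$. By Theorem \ref{pair}(3), we can fix continuous functionals $(\chi_\xi:\xi\in R)$ on $C$ such that:
\begin{equation}\label{witness}
\begin{gathered}
\text{for each sequence $(z_m)$ in $C\setminus\{0\}$ there is $\xi\in R$}\\
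\text{with $\chi_\xi(z_m)\neq0$ for infinitely many $m$.}
\end{gathered}
\end{equation}
Put $u_\xi=v_{\xi,0}$ for $\xi\in R$. Both $V_R$ and $C$ have dimension $\cc$, so there is a linear isomorphism $\iota:V_R\to C$. No continuity is required of it. By Lemma \ref{extend}, for each $\eta\in R$ there is a good triple $(\alpha_\eta,\beta_\eta,\psi_\eta)$ such that
\[
\alpha_\eta(u_\eta)=0,\qquad \alpha_\eta(u_\xi)=1\ \text{ for }\xi\in R\setminus\{\eta\},\qquad \beta_\eta|_{V_R}=\chi_\eta\circ\iota.
\]
Define a closed subgroup of $C\times C$ by
\[
N=\{(z,z'):\psi_\eta(z)=\chi_\eta(z')\text{ for all }\eta\in R\}.
\]

\begin{lem}\label{kernel}
For every $\xi\in R$,
\[
\ker\chi_\xi=\{z'\in C:(u_\xi\otimes v,z')\in N\text{ for some }v\in V\}.
\]
Moreover, $N$ contains a pair $(z_*,z_*')$ of linearly independent vectors.
\end{lem}

\begin{proof}
If $(u_\xi\otimes v,z')\in N$, then $\chi_\xi(z')=\alpha_\xi(u_\xi)\beta_\xi(v)=0$. Conversely, let $\chi_\xi(z')=0$ and put $v=\iota^{-1}(z')$. Then
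\[
\psi_\eta(u_\xi\otimes v)=\alpha_\eta(u_\xi)\chi_\eta(z')=\chi_\eta(z')
\]
for every $\eta\in R$. Indeed, $\alpha_\eta(u_\xi)=1$ if $\eta\neq\xi$, and both sides are $0$ if $\eta=\xi$.

For the last assertion, take a non-zero $z'_*\in Y\cap\ker\chi_\xi$ and let $z_*=u_\xi\otimes\iota^{-1}(z_*')$. This is a non-zero element of $V\otimes V$.
\end{proof}

\subsection{The group}

Let $A=V\times\F\times\F$ and $B=V\times N$. Define a continuous bilinear map $A\times B\to C$ by
\[
(u,\lambda,\mu)\cdot(v,z,z')=u\otimes v+\lambda z+\mu z'.
\]
Let $\Gamma=A\times B\times C$, with the operation
\[
(a,b,z)(a',b',z')=(a+a',\ b+b',\ z+z'+a\cdot b').
\]
We identify $A$, $B$ and $C$ with the corresponding subgroups of $\Gamma$. Commutators and powers are given by
\begin{equation}\label{comm}
[(a,b,z),(a',b',z')]=a\cdot b'-a'\cdot b\in C
\end{equation}
and by $(a,b,z)^n=(na,\,nb,\,nz+\binom n2a\cdot b)$. So $\Gamma$ has cardinality $\cc$, is nilpotent of class two, and has the exponent stated in Theorem \ref{A}.

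\begin{proof}[Proof of Theorem \ref{A}]
The product topology on $A\times B\times C$ is a group topology on $\Gamma$. As a space, $\Gamma$ is closed in $V^2\times\F^2\times C^3$. So (1) follows from Theorem \ref{pair}(2).

For (2), let $\tau$ be any countably compact group topology on $\Gamma$. All topological notions in the rest of the proof refer to $\tau$.

\emph{Each $\ker\chi_\xi$ is countably compact.} Let $a=(u_\xi,-1,0)$ and $a'=(0,0,1)$, both in $A$. The centralizer of $a$ in $\Gamma$ is closed, hence countably compact. So is its image under the continuous map $x\mapsto[a',x]$. By \eqref{comm}, this image is
\[
\{a'\cdot b:b\in B,\ a\cdot b=0\}=\{z':(v,z,z')\in B\text{ and }z=u_\xi\otimes v\text{ for some }v,z\}.
\]
By Lemma \ref{kernel}, it equals $\ker\chi_\xi$.

\emph{A sequence in $C$ that converges to $0$ is eventually $0$.} Otherwise there is such a sequence $(z_m)$ with all terms non-zero. By \eqref{witness} and the finiteness of $\F$, infinitely many terms lie in a single coset $z+\ker\chi_\xi$ with $\chi_\xi(z)\neq0$. This coset is countably compact, so it contains the limit $0$. This is a contradiction.

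\emph{The general case.} By translation, it suffices to consider a sequence $\gamma_m=(a_m,b_m,z_m)$ that converges to the identity. For fixed $a\in A$ and $b\in B$, the commutators $[a,\gamma_m]=a\cdot b_m$ and $[\gamma_m,b]=a_m\cdot b$ lie in $C$ and converge to $0$. Hence they are eventually $0$.

Fix a non-zero $u\in V$. Taking $a=(u,0,0)$, $(0,1,0)$ and $(0,0,1)$ shows that $b_m=0$ eventually. Taking $b=(u,0,0)$ and $(0,z_*,z_*')$ shows that $a_m=0$ eventually. So $\gamma_m\in C$ eventually, and by the previous step $\gamma_m$ is eventually the identity.
\end{proof}

\section{The classification of Abelian groups of cardinality at most \texorpdfstring{$2^\cc$}{2c}}

\subsection{Limits along a P-point}

A free ultrafilter $\U$ on $\omega$ is a \emph{P-point} if every countable subfamily of $\U$ has a pseudointersection in $\U$. We call $\B\subseteq\U$ a \emph{base} if every member of $\U$ almost contains a member of $\B$. A base is directed by reverse almost inclusion, so it can serve as the index set of a net.

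A countably compact space need not contain the $\U$-limits of its sequences. The next lemma recovers these limits from few of its points.

\begin{lem}\label{net}
Let $\U$ be a P-point with base $\B$. Let $G=\bigcup_{k<\omega}X_k$ be a countably compact subspace of a compact Hausdorff space $K$, and let $(x_m)$ be a sequence in $G$. Then there are $k<\omega$, a base $\B'\subseteq\B$ and a net $(x_U:U\in\B')$ in $X_k$ that converges in $K$ to $\ulim{\U}x_m$.
\end{lem}

\begin{proof}
For $U\in\B$, choose an accumulation point $x_U\in G$ of $(x_m:m\in U)$. Let $\B_k=\{U\in\B:x_U\in X_k\}$. Some $\B_k$ is a base. Otherwise, for each $k$ choose $U_k\in\U$ that almost contains no member of $\B_k$. A pseudointersection of the $U_k$ in $\U$ then almost contains no member of $\B$, which is impossible.

Let $\B'$ be such a $\B_k$, and let $O$ be a closed neighborhood of $\ulim{\U}x_m$. The set $\{m:x_m\in O\}$ almost contains some $U'\in\B'$. Then $x_U\in O$ for every $U\in\B'$ with $U\subseteq^*U'$.
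\end{proof}

\subsection{A new necessary condition}

\begin{teo}\label{necessary}
Suppose that there is a P-point with a base of size $\nu$. Let $G$ be a non-torsion countably compact Abelian group whose primary components are all of finite exponent. Then $|G_q|\leq r(G)^\nu$ for all but finitely many primes $q$.
\end{teo}

\begin{proof}
Let $\U$ and $\B$ be the P-point and the base. Let $K$ be a compact Abelian group containing $G$ as a topological subgroup. Since $r(G)$ is infinite, there is a subgroup $D$ of size $r(G)$ with $G=D+\tor(G)$. Let $\Xi$ be the subgroup of $K$ generated by the limits of all convergent nets in $D$ indexed by bases $\B'\subseteq\B$. Then
\[
|\Xi|\leq2^\nu\cdot r(G)^\nu=r(G)^\nu.
\]

For each prime $q$ choose $e_q\geq1$ with $q^{e_q}G_q=\{0\}$, and put $n_k=\prod_{q\leq k}q^{e_q}$. Then $G$ is the union of the sets $X_k=\{x\in G:n_kx\in D\}$. By Lemma \ref{net}, every sequence $(x_m)$ in $G$ satisfies
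\begin{equation}\label{xi}
n_k\cdot\ulim{\U}x_m\in\Xi\quad\text{for some $k$, and hence for all large $k$.}
\end{equation}

Suppose that $|G_q|>r(G)^\nu$ for infinitely many primes $q$. For these primes choose $z_q\in G_q\setminus\Xi$, and for the other primes let $z_q=0$. Put
\[
x=\ulim{\U}\sum_{q\leq m}z_q.
\]
By \eqref{xi}, there is $k$ with $n_kx\in\Xi$. Fix a prime $q>k$ with $z_q\notin\Xi$. For each prime $q'\neq q$ there is $z'_{q'}\in G_{q'}$ with $q^{e_q}z'_{q'}=z_{q'}$. Put
\[
x'=\ulim{\U}\sum_{q'\leq m,\ q'\neq q}z'_{q'}.
\]
Then $x=z_q+q^{e_q}x'$. By \eqref{xi} again, there is $l\geq q$ with $n_lx'\in\Xi$. The integer $n=n_l/q^{e_q}$ is a multiple of $n_k$, so
\[
nz_q=nx-n_lx'\in\Xi.
\]
But $n$ is prime to $q$, so $z_q$ is a multiple of $nz_q$. Hence $z_q\in\Xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be the group in the statement. It has free rank $\cc$ and size $\cc^+\leq2^\cc$, and each $dG[n]$ is trivial or of size $\cc^+$. So $G$ satisfies $(\star)$. If $2^\nu=\cc$, then $r(G)^\nu=\cc<|G_q|$ for every $q$. By Theorem \ref{necessary}, $G$ admits no countably compact group topology.

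The hypothesis is consistent. After a countable support iteration of Sacks forcing of length $\omega_2$ over a model of GCH, we have $\cc=2^{\omega_1}=\omega_2$, and each selective ultrafilter of the ground model generates a selective ultrafilter \cite{BL}. This gives a P-point with a base of size $\omega_1$. On the other hand, the characterization by $(\star)$ holds in the model of \cite{DS05}.
\end{proof}

\section{The forcing extension}

\subsection{The model}

Let $M$ be the Sacks model just described. In $M$ we have $\cc=\omega_2$ and $2^\mu=\mu^+$ for all $\mu\geq\omega_1$. Fix in $M$ a P-point $\U$ with a base $\B$ of size $\omega_1$, and a regular cardinal $\lambda>\omega_2$.

For $J\subseteq\lambda$ in $M$, let $\mathcal P_J$ be the set of partial functions from $J$ to $2$ of size at most $\omega_1$, ordered by extension. Let $H$ be $\mathcal P_\lambda$-generic over $M$, and write $M_J=M[H\cap\mathcal P_J]$.

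The poset $\mathcal P_\lambda$ is $\omega_2$-closed and has the $\omega_3$-cc. So it preserves cardinals and cofinalities, and in $M[H]$ we have $\cc=\omega_2$ and $2^\cc=\lambda$. Also, $\U$ is still a P-point with base $\B$. For $\kappa\geq\cc$, the power $\kappa^\omega$ is $\kappa^+$ if $\kappa$ has countable cofinality, and is $\kappa$ otherwise.

We use three standard consequences of closure, the product lemma and the counting of nice names; see \cite[Chapters VII and VIII]{Ku}. In them, $J$ and $J'$ belong to $M$, and $\theta\geq\omega_2$.
\begin{enumerate}[label=(M\arabic*)]
\item Every sequence in $M[H]$ of length at most $\omega_1$ of elements of $M_J$ belongs to $M_J$.
\item A set of ordinals that belongs to both $M_J$ and $M_{J'}$ belongs to $M_{J\cap J'}$.
\item A nice name for a subset of $\theta$ involves at most $\theta$ coordinates of $\lambda$. If $\mu>\theta$ is a successor cardinal, then $\mu^\theta=\mu$ in $M$, and $M_J$ contains at most $\mu$ subsets of $\theta$ whenever $|J|\leq\mu$.
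\end{enumerate}

Let $\mathbb U$ be the product of the unitary groups $\mathrm U(n)$, $n\geq1$. This compact metrizable group is the same in $M$ and in $M[H]$. For $\theta\geq\omega_2$, fix in $M$ a way of coding functions from $\theta$ to $\mathbb U$ by subsets of $\theta$. Then (M2) and (M3) apply to the points of $\mathbb U^\theta$.

\begin{prop}\label{free}
The following holds in $M[H]$. Let $\theta\geq\cc$ and let $G$ be a countably compact subgroup of $K=\mathbb U^\theta$. For $k<\omega$, let $\mu_k>\theta$ be a successor cardinal, let $n_k$ be a positive integer, and let $D_k\subseteq G$ have size at most $\mu_k$. Suppose that $G$ is Abelian or that all the $n_k$ equal $1$. Suppose also that for every $x\in G$ there is $k$ with $x^{n_k}\in D_k$. Then
\[
|\{x^{n_k}:x\in G\}|\leq\mu_k\quad\text{for some }k.
\]
\end{prop}

\begin{proof}
For $J\subseteq\lambda$ in $M$, let $K_J=K\cap M_J$. This is a subgroup of $K$. It contains the $\U$-limit of each of its sequences, and the limit of each of its convergent nets indexed by a base $\B'\subseteq\B$. Indeed, the sequence or net belongs to $M_J$ by (M1), and its limit can be computed in $M_J$ one coordinate at a time.

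Suppose that the conclusion fails. For each $k$, choose points $x_{k,i}\in G$, $i<\mu_k^+$, whose $n_k$-th powers are pairwise distinct. Take a name for this family and pass to nice names for its terms. This gives a family $(S_{k,i}:i<\mu_k^+)$ \emph{in $M$} of subsets of $\lambda$, each of size at most $\theta$, with $x_{k,i}\in K_{S_{k,i}}$. In the same way we find $E_k\in M$ of size at most $\mu_k$ with $D_k\subseteq K_{E_k}$.

Since $\mu_k^\theta=\mu_k$ in $M$, the $\Delta$-system lemma applies there. After thinning out, we may assume that $(S_{k,i}:i<\mu_k^+)$ is a $\Delta$-system with root $R_k$. The set $R=\bigcup_kR_k$ belongs to $M$ by (M1), and $|R|\leq\theta$.

Choose indices $i_k$ recursively so that, with $z_k=x_{k,i_k}$ and $Q_k=S_{k,i_k}\setminus R_k$,
\[
Q_k\cap\Big(R\cup E_k\cup\bigcup_{j<k}Q_j\Big)=\emptyset\qquad\text{and}\qquad z_k^{n_k}\notin K_R.
\]
The first requirement excludes at most $\mu_k$ indices, because the sets $S_{k,i}\setminus R_k$ are pairwise disjoint. The second excludes at most $\mu_k$ indices by (M3).

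Let $J_k=\lambda\setminus Q_k$. The group $K_{J_k}$ contains $D_k$ and every $z_j$ with $j\neq k$. On the other hand, $z_k^{n_k}\in K_{R\cup Q_k}$ and $J_k\cap(R\cup Q_k)=R$. So (M2) gives
\begin{equation}\label{out}
z_k^{n_k}\notin K_{J_k}\qquad\text{for every }k.
\end{equation}

Now let $x=\ulim{\U}z_0z_1\cdots z_m$, computed in $K$. Apply Lemma \ref{net} to the sets $X_k=\{y\in G:y^{n_k}\in D_k\}$. For some $k$, the point $x^{n_k}$ is the limit of a net in $D_k$ indexed by a base $\B'\subseteq\B$. Hence $x^{n_k}\in K_{J_k}$. We have $x=az_kb$, where
\[
a=z_0\cdots z_{k-1}\in K_{J_k},\qquad b=\ulim{\U}z_{k+1}\cdots z_m\in K_{J_k}.
\]
Either $n_k=1$ or the closure of $G$ is Abelian. In both cases $z_k^{n_k}=a^{-n_k}x^{n_k}b^{-n_k}\in K_{J_k}$, contradicting \eqref{out}.
\end{proof}

\subsection{The countably compact groups in the extension}

\begin{proof}[Proof of Theorem \ref{C}]
We work in $M[H]$.

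(1) Let $\kappa=|G|$ and suppose that $\kappa^\omega>\kappa$. By Proposition \ref{basic}, $\kappa\geq\cc$. So $\kappa>\cc$, and $\kappa$ has countable cofinality. Choose a family of at most $\kappa$ continuous homomorphisms $G\to\mathbb U$ that separates points. Write it as an increasing union of families $\Psi_n$ of size less than $\kappa$. Let $N_n$ be the intersection of the kernels of the members of $\Psi_n$.

The natural map from $G$ to the inverse limit of the groups $G/N_n$ is injective. It is also onto, since a decreasing sequence of closed cosets in a countably compact group has non-empty intersection. Thus
\[
\kappa=|G/N_0|\cdot\prod_{n<\omega}|N_n/N_{n+1}|.
\]
Suppose that all these factors are smaller than $\kappa$. If they are bounded by some $\mu$ with $\cc\leq\mu<\kappa$, then the product is at most $\mu^\omega\leq\mu^+<\kappa$. If they are unbounded in $\kappa$, then the product exceeds $\kappa$ by K\"onig's theorem. Both cases are impossible, so $|G/N_n|=\kappa$ for some $n$.

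Therefore $G$ has a continuous homomorphic image $G'\subseteq\mathbb U^\theta$ of size $\kappa$, for some $\theta$ with $\cc\leq\theta<\kappa$. Write $G'=\bigcup_kD_k$ with $|D_k|\leq\mu_k$, where the $\mu_k$ are successor cardinals between $\theta^+$ and $\kappa$. Proposition \ref{free}, with all $n_k=1$, gives $\kappa\leq\mu_k<\kappa$ for some $k$, a contradiction.

(2) Let $\theta=r(G)$, so that $\theta\geq\cc$. Let $D$ be a free subgroup of rank $\theta$ such that $G/D$ is torsion. There is a continuous homomorphism $\pi:G\to\mathbb U^\theta$ that is injective on $D$. Its kernel is torsion and countably compact. By Proposition \ref{basic}(3), it is annihilated by some $n\geq1$.

Apply Proposition \ref{free} to $\pi(G)$ with $D_k=\pi(D)$, $n_k=k!$ and $\mu_k=\theta^+$. We obtain $k$ with $|\pi(k!\,G)|\leq\theta^+$. The group $n\,k!\,G$ is the image of $\pi(k!\,G)$ under the well-defined map $\pi(x)\mapsto nx$. So $m=n\,k!$ is as required.
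\end{proof}

\begin{cor}
It is consistent that the groups
\[
\mathbb Z^{(\omega_\omega)},\qquad\mathbb Q^{(\omega_\omega)}\qquad\text{and}\qquad\mathbb Q^{(\cc)}\oplus(\mathbb Q/\mathbb Z)^{(2^\cc)}
\]
all satisfy $(\star)$ and have size at most $2^\cc$, while none of them admits a countably compact group topology.
\end{cor}

\begin{proof}
Take $\lambda>\omega_\omega$. Theorem \ref{C}(1) excludes the first two groups, and Theorem \ref{C}(2) excludes the third.
\end{proof}

\section{Some comments and questions}

The proof of Theorem \ref{A} depends on centralizers and commutators, which give no information in an Abelian group. For non-torsion Abelian groups, the positive answers in \cite{BBCRT,BBRT,BRT} are deduced from a classification. By Theorem \ref{B}, a ZFC proof for all groups of size at most $2^\cc$ cannot proceed by showing that $(\star)$ is sufficient.

\begin{prob}
Is it provable in ZFC that every infinite Abelian group that admits a countably compact group topology admits one with a non-trivial convergent sequence?
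\end{prob}

Our construction uses the finiteness of $\F$ at several points.

\begin{prob}
Is there a torsion-free group with properties (1) and (2) of Theorem \ref{A}?
\end{prob}

Theorems \ref{B} and \ref{C} rely on a P-point with a base of size less than $\cc$. No such ultrafilter exists under CH, which holds in the models of \cite{DS05} and \cite{BRT}.

\begin{prob}
Does CH alone imply that every Abelian group of size at most $2^\cc$ satisfying $(\star)$ admits a countably compact group topology?
\end{prob}

\end{document}
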